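\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\F{\mathbb F_2}
\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}

\begin{document}
\title[Unavoidable pivot-minors]{Unavoidable pivot-minors in large graphs with no splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{split} of a graph is a partition of its vertices into two parts, each of size at least two, such that the adjacency matrix between the parts has rank at most one. A graph with no split is \emph{prime}. The unavoidable vertex-minors of large prime graphs were found by Kwon and Oum, and the unavoidable pivot-minors of large prime bipartite graphs by Ding, Oporowski, Oxley, and Vertigan. We determine the unavoidable pivot-minors of all large prime graphs, which strengthens both results. For each $n$, every sufficiently large prime graph has one of the following as a pivot-minor:
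(1) a cycle of length $n$ or $n+1$,
(2) two vertices joined by $n$ paths of length three,
(3) two vertices, adjacent or not, joined by $n$ paths of length four,
(4) the line graph of $K_{2,n}$,
(5) the complement of the half-graph of height $n$.
These graphs form seven families, and all seven are needed.
\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite and simple, and matrices are over the two-element field $\F$. Our aim is to supply a missing entry in the following series of Ramsey-type theorems. In each of them $n\ge3$ is fixed. Terms that we do not define can be found in the cited papers.
\begin{description}
\item[Oporowski, Oxley, and Thomas \cite{OOT}] \emph{A large enough \textbf{$\mathbf 3$-connected graph} has the $n$-spoke wheel or $K_{3,n}$ as a minor.}
\item[Ding, Oporowski, Oxley, and Vertigan \cite{DOOV}] \emph{A large enough \textbf{$\mathbf 3$-connected binary matroid} has as a minor the cycle matroid of the $n$-spoke wheel, $M(K_{3,n})$, $M^*(K_{3,n})$, or the binary spike of rank $n$.}
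\item[Kwon and Oum \cite{KO}] \emph{A large enough graph with \textbf{no split} has the cycle $C_n$ or the line graph $L(K_{2,n})$ as a vertex-minor.}
\item[Chudnovsky, Kim, Oum, and Seymour \cite{CKOS}] \emph{A large enough graph with \textbf{no homogeneous set}, or its complement, has as an induced subgraph a chain of length $n$ or one of six explicit graphs depending on $n$.}
\item[Ahn, Hendrey, Kwon, and Oum \cite{AHKO}] \emph{A graph of \textbf{large enough rank-depth} has as a pivot-minor an $n$-vertex path or two $n$-vertex cliques joined by a half-graph.}
\end{description}

We write $A_G$, or just $A$, for the adjacency matrix of $G$. The \emph{cut-rank} $\rho_G(X)$ of $X\subseteq V(G)$ is the rank of $A[X,V(G)\setminus X]$. A \emph{split} is a partition $(X,Y)$ of $V(G)$ with $\abs X,\abs Y\ge2$ and $\rho_G(X)\le1$, and $G$ is \emph{prime} if it has no split. (In \cite{CKOS} the word has a different meaning.) Prime graphs are the building blocks of Cunningham's split decomposition \cite{Cun}. Those with at least four vertices are connected.

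To \emph{pivot} an edge $uv$, toggle the adjacency of every pair $p,q\notin\{u,v\}$ with
\[A(p,u)A(q,v)+A(p,v)A(q,u)=1,\]
and then exchange the names of $u$ and $v$. The result is denoted by $G\wedge uv$. Graphs related by a sequence of pivots are \emph{pivot-equivalent}, and a \emph{pivot-minor} of $G$ is an induced subgraph of a graph pivot-equivalent to $G$. \emph{Vertex-minors} are defined in the same way from \emph{local complementation}, which complements the neighborhood of a vertex. Every pivot-minor is a vertex-minor.

Under the passage to fundamental graphs, $3$-connected binary matroids correspond to prime bipartite graphs, and minors correspond to pivot-minors; see \cite{Oum}. So the second theorem above finds the unavoidable pivot-minors of prime graphs when they are bipartite, and the third treats all prime graphs but uses a coarser relation. What are the unavoidable pivot-minors of all prime graphs? To our knowledge this question has remained open. The answer involves the following graphs, shown in Figure~\ref{fig:list}.
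\begin{itemize}
\item $\Theta_{k,n}$ consists of two vertices $u,v$ and $n$ internally disjoint paths of length $k$ between them. We write these paths as $ua_ib_iv$ if $k=3$ and as $ua_ic_ib_iv$ if $k=4$. Adding the edge $uv$ to $\Theta_{4,n}$ gives $\Theta^+_{4,n}$.
\item $L(K_{2,n})$ consists of cliques $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$ and the matching $\{a_ib_i\}$.
\item The \emph{half-graph} $H_n$ of height $n$ has vertices $a_1,\dots,a_n,b_1,\dots,b_n$ and edges $a_ib_j$ for $i\ge j$. Making $\{b_1,\dots,b_n\}$ a clique gives the \emph{half split graph} $H'_n$. The complement of $H_n$ is denoted by $\overline{H_n}$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.52,v/.style={circle,fill,inner sep=1.1pt}]
\node[v](u) at (0,2.5){}; \node[v](w) at (3,2.5){};
\foreach \i in {1,...,4}{\node[v](a) at (1,\i){};\node[v](b) at (2,\i){};\draw (u)--(a)--(b)--(w);}
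\node at (1.5,0){$\Theta_{3,4}$};
\foreach \s in {4.5,9.5}{
 \node[v](u) at (\s,2.5){}; \node[v](w) at (\s+3.6,2.5){};
 \foreach \i in {1,...,4}{\node[v](a) at (\s+1,\i){};\node[v](c) at (\s+1.8,\i){};\node[v](b) at (\s+2.6,\i){};\draw (u)--(a)--(c)--(b)--(w);}}
\draw (9.5,2.5) .. controls (9.5,5.5) and (13.1,5.5) .. (13.1,2.5);
\node at (6.3,0){$\Theta_{4,4}$}; \node at (11.3,0){$\Theta^+_{4,4}$};
\foreach \s in {15.2,19.7}{
 \foreach \i in {1,...,4}{\node[v] at (\s,\i){};\node[v] at (\s+2,\i){};}
 \foreach \i/\j in {1/2,1/3,1/4,2/3,2/4,3/4}{\draw (\s,\i) to[bend left] (\s,\j);\draw (\s+2,\i) to[bend right] (\s+2,\j);}}
\foreach \i in {1,...,4}{\draw (15.2,\i)--(17.2,\i);}
\foreach \i/\j in {1/2,1/3,1/4,2/3,2/4,3/4}{\draw (19.7,\i)--(21.7,\j);}
\node at (16.2,0){$L(K_{2,4})$}; \node at (20.7,0){$\overline{H_4}$};
\end{tikzpicture}
\caption{The outcomes other than cycles}\label{fig:list}
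\end{figure}

\begin{THM}\label{thm:main}
For each integer $n\ge3$ there is an integer $N$ such that every prime graph on $N$ or more vertices has a pivot-minor isomorphic to one of the following.
\begin{enumerate}
\item $C_n$ or $C_{n+1}$.
\item $\Theta_{3,n}$.
\item $\Theta_{4,n}$ or $\Theta^+_{4,n}$.
\item $L(K_{2,n})$.
\item $\overline{H_n}$.
\end{enumerate}
\end{THM}

Counting even cycles and odd cycles separately, these graphs form seven families. In Section~\ref{sec:needed} we show that they are prime for $n\ge5$ and that no family can be dropped. It follows that a pivot-minor-closed class has only finitely many prime members if and only if it omits a member of each family.

The bipartite families are the even cycles, $\Theta_{3,n}$, and $\Theta_{4,n}$. They give the outcomes of \cite{DOOV}. The theorem of \cite{KO} is recovered in Section~\ref{sec:proof}. We use neither result. Our proof also shows that, in a prime graph, an induced path on $O(n^2)$ vertices forces a cycle of length at least $n$ as a pivot-minor. In \cite{KO}, a path of length of order $n^7$ is used to obtain such a cycle as a vertex-minor.

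The plan of the proof is taken from \cite{CKOS}. There the absence of homogeneous sets is certified by \emph{chains}. A long chain is an outcome. If all chains are short, then one attaches a chain to each edge of a large matching and applies Ramsey's theorem. We do the same with chains that certify the absence of splits. The main new step is a transfer-matrix argument that turns a long chain into a path or a cycle by pivoting.

\section{Pivots and chains}\label{sec:chain}

We use the following standard facts; see \cite{Tucker,Geelen,Oum,BH}. Here $V=V(G)$, and the empty matrix counts as nonsingular.
\begin{enumerate}[(P1)]
\item If $A_G[S]$ is nonsingular, then there is a graph $G\wedge S$ on $V$ with the following property. For $z,f\in\F^V$, let $z',f'$ be obtained by exchanging $z(s)$ and $f(s)$ for all $s\in S$. Then $f=A_Gz$ if and only if $f'=A_{G\wedge S}z'$. The graphs $G\wedge S$ are exactly the graphs pivot-equivalent to $G$, and $G\wedge\{u,v\}=G\wedge uv$ for every edge $uv$.
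\item The matrices $A_{G\wedge S}[X]$ and $A_G[S\triangle X]$ have the same nullity. If it is zero, then $(G\wedge S)\wedge X=G\wedge(S\triangle X)$. If $S\subseteq U$, then $(G\wedge S)[U]=G[U]\wedge S$.
\item Pivoting preserves the cut-rank function, and hence primeness. It also preserves bipartiteness. If $H$ is a pivot-minor of $G$, then $\rho_H(X\cap V(H))\le\rho_G(X)$ for all $X\subseteq V$.
\end{enumerate}

Suppose that $puvq$ is a path and that $u,v$ have degree two. Pivoting $uv$ and deleting $u,v$ toggles $pq$ and changes nothing else. We call this \emph{shortening}. It turns $C_k$ into $C_{k-2}$ for $k\ge5$, and so we have the following.
\begin{enumerate}[(P4)]
\item Let $Q$ be a path of $n\ge3$ vertices, all of degree two in $G$. If an edge of $Q$ lies in a cycle, then $G$ has $C_n$ or $C_{n+1}$ as a pivot-minor.
\end{enumerate}
Indeed, a shortest cycle through that edge is induced and contains $Q$.

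Let $[\,\cdot\,]$ be $1$ if the enclosed statement holds and $0$ otherwise. A sequence $u_0,\dots,u_m$ of distinct vertices is a \emph{chain} of \emph{length} $m$ if each $u_i$ can be given a \emph{type} $(\alpha_i,\beta_i)\in\F^2$ so that
\[A(u_i,u_j)=\beta_i\alpha_j+[j=i+1]\qquad\text{for all }i<j.\]
The chains of \cite{CKOS} are those in which every $\beta_i$ equals $1$. A chain is \emph{closed} if the types can be chosen with $\beta_0=\alpha_m=1$ and $\alpha_1=\beta_{m-1}=0$.

Our first proposition produces chains in prime graphs. Its idea goes back to Cunningham's search for splits \cite{Cun}, and the sequences it produces are instances of Geelen's blocking sequences \cite{Geelen}.

\begin{PROP}\label{prop:chain}
Let $xy$ be an edge of a prime graph $G$, and let $x',y'$ be distinct vertices of $G-\{x,y\}$. Then $G-\{x,y\}$ has a chain $x'=w_0,w_1,\dots,w_k=y'$ with
\[A(w_i,w_j)=A(w_i,y)A(x,w_j)+[j=i+1]\qquad\text{for all }i<j.\]
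Moreover, let $H$ be an induced subgraph containing $x,y,w_0,\dots,w_k$, and let $Z\subseteq V(H)$ contain $x$ and $x'$ but neither $y$ nor $y'$. Then $\rho_H(Z)\ge2$.
\end{PROP}

We call this sequence an \emph{$xy$-chain from $x'$ to $y'$}.

\begin{proof}
Form a digraph on $V(G)\setminus\{x,y\}$ with an arc from $p$ to $q\neq p$ when $A(p,q)\ne A(p,y)A(x,q)$. Let $X$ consist of $x$ and all vertices reachable from $x'$. For $p\in X\setminus\{x\}$ and $q\notin X$ we have $A(p,q)=A(p,y)A(x,q)$, and this includes the case $q=y$. Hence $\rho_G(X)\le1$. Since $G$ is prime, $y'\in X$. A shortest directed path from $x'$ to $y'$ is the required sequence.

For the last assertion, choose $i$ with $w_i\in Z$ and $w_{i+1}\notin Z$. Then $A[\{x,w_i\},\{y,w_{i+1}\}]$ has determinant $1$.
\end{proof}

Next we simplify chains by pivoting. To a vertex $u_p$ of type $(\alpha_p,\beta_p)$ we attach the linear map $\Phi_p$ of $\F^4$ given by
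\[\Phi_p(s,t,\ell,r)=\bigl(t,\ s+\alpha_p\ell+\beta_p(r+\alpha_pt),\ \ell+\beta_pt,\ r+\alpha_pt\bigr).\]
This map is invertible and preserves the quadratic form $st+\ell r$. So it lies in the orthogonal group $O_4^+(2)$, which has order $72$. Note that $\Phi_pe_1=e_2$, where $e_1,\dots,e_4$ is the standard basis.

\begin{PROP}\label{prop:block}
Let $u_0,\dots,u_m$ be a chain in $G$, and suppose that $1\le i\le j\le m-1$ and that $\Phi_j\Phi_{j-1}\cdots\Phi_i$ is the identity. Then $i<j$, and $G$ has a pivot-minor in which $u_0,\dots,u_i,u_j,\dots,u_m$ is a chain, with $u_i$ and $u_j$ of type $(0,0)$ and all other types unchanged.
\end{PROP}
\begin{proof}
Since $\Phi_ie_1\neq e_1$, we have $i<j$. We may assume that $V(G)=\{u_0,\dots,u_m\}$. For a vector $z=(z_0,\dots,z_m)$, put
\[f=Az,\qquad \ell_p=\sum_{q\le p}\beta_qz_q,\qquad r_p=\sum_{q>p}\alpha_qz_q.\]
With $z_{-1}=z_{m+1}=0$, the definition of a chain says that
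\begin{equation}\label{eq:row}
f_p=z_{p-1}+z_{p+1}+\alpha_p\ell_{p-1}+\beta_pr_p\qquad(0\le p\le m).
\end{equation}
So the vectors $\sigma_p=(z_p,z_{p+1},\ell_p,r_p)$ satisfy $\sigma_p=\Phi_p\sigma_{p-1}+f_pe_2$ for $1\le p\le m-1$.

Let $S=\{u_{i+1},\dots,u_{j-1}\}$, and suppose that $f$ vanishes on $S$. Since $\Phi_j\cdots\Phi_{i+1}e_2=\Phi_j\cdots\Phi_ie_1=e_1$, the recurrence gives $\sigma_j=\sigma_{i-1}+f_ie_1+f_je_2$. In coordinates,
\begin{equation}\label{eq:block}
f_i=z_{i-1}+z_j,\qquad f_j=z_i+z_{j+1},\qquad \ell_j=\ell_{i-1},\qquad r_{i-1}=r_j.
\end{equation}
If in addition $z$ vanishes outside $S$, then \eqref{eq:block} gives $f_i=f_j=0$ and $\sigma_{i-1}=0$. The recurrence then gives $z=0$. Thus $A[S]$ is nonsingular.

Let $H=(G\wedge S)-S$. Every vector on $V(H)$ extends to a unique $z$ for which $f$ vanishes on $S$, and by (P1) its image under $A_H$ is the restriction of $f$ to $V(H)$. The last two equations of \eqref{eq:block} show that the terms indexed by $i,\dots,j$ can be omitted from $r_p$ when $p<i$, and from $\ell_{p-1}$ when $p>j$. Together with the first two equations, this shows that $A_H$ acts by formula \eqref{eq:row} for the required chain.
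\end{proof}

Special cases of the next corollary, for fans and antiholes, appear in \cite{CKO,KimOum}.

\begin{COR}\label{cor:long}
Let $n\ge3$, and let $G$ have a chain of length at least $75n$. Then $G$ has an $n$-vertex path as a pivot-minor. If the chain is closed, then $G$ has $C_n$ or $C_{n+1}$ as a pivot-minor.
\end{COR}
\begin{proof}
Let the chain be $u_0,\dots,u_m$. Consider the products $\Phi_p\cdots\Phi_2$ for $1\le p\le m-2$, the first being empty. There are more than $72n$ of them, so $n+1$ are equal. Hence $\{2,\dots,m-2\}$ contains $n$ consecutive intervals, each with product the identity. Apply Proposition~\ref{prop:block} to these intervals in turn. We obtain a pivot-minor whose vertices form a chain, again written $u_0,\dots,u_m$, with $2n$ consecutive interior vertices of type $(0,0)$. These vertices have degree two and induce a path $Q$.

If the original chain is closed, then so is the new one. Let $u_pu_{p+1}$ be an edge of $Q$. For $1\le s\le p$, either $u_s$ is adjacent to $u_{s-1}$, or $\alpha_s=1$. In the second case $s\geq2$ and $u_s$ is adjacent to $u_0$. So $u_0,\dots,u_p$ induce a connected graph, and by symmetry so do $u_{p+1},\dots,u_m$. As $u_0u_m$ is an edge, $u_pu_{p+1}$ lies in a cycle, and (P4) applies.
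\end{proof}

\section{Prime graphs containing a long induced path}\label{sec:path}

Paths are not prime, so we must close them into cycles. We first pivot so that the two ends of the path come together, and then join them by a chain. A long chain gives a cycle by itself, and a short one leaves much of the path untouched.

\begin{PROP}\label{prop:path}
Let $n\ge3$. If a prime graph $G$ has a path on $6000n^2$ vertices as a pivot-minor, then it has $C_n$ or $C_{n+1}$ as a pivot-minor.
\end{PROP}
\begin{proof}
Suppose not. By Corollary~\ref{cor:long}, no graph pivot-equivalent to $G$ has a closed chain of length at least $75n$. By (P3) we may assume that $G$ has an induced path $P=v_0v_1\cdots v_m$ with $m=6000n^2-1$.

The set $S=\{v_2,\dots,v_{m-2}\}$ has even size. Pivoting $v_2v_3,v_4v_5,\dots$ in turn produces the prime graph $G'=G\wedge S$, in which $v_0v_1v_{m-1}v_m$ is an induced path. Put $x=v_1$ and $y=v_{m-1}$, and let $w_0,\dots,w_k$ be an $xy$-chain from $v_0$ to $v_m$ in $G'$.

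The sequence $x,w_0,\dots,w_k,y$ is a closed chain of $G'$. To see this, give $x$ the type $(0,1)$, give $y$ the type $(1,0)$, and give $w_i$ the type $(A_{G'}(x,w_i),A_{G'}(w_i,y))$, except that the first coordinate of $w_0$ and the second coordinate of $w_k$ are set to $0$. Therefore $k+2<75n$.

Let $C=\{w_0,\dots,w_k\}\setminus V(P)$ and $H=G[V(P)\cup C]$. By (P2), $H\wedge S$ is an induced subgraph of $G'$. So Proposition~\ref{prop:chain} and (P3) give
\begin{equation}\label{eq:linked}
\rho_H(Z)\ge2\quad\text{whenever }v_0,v_1\in Z\text{ and }v_{m-1},v_m\notin Z.
\end{equation}

If $w\in C$ is adjacent in $G$ to $v_i$ and $v_j$ with $i<j$, then $w,v_i,\dots,v_j$ is a closed chain of $G$, in which only $w$ has nonzero second coordinate. Hence the neighbors of $w$ on $P$ lie in a subpath with fewer than $75n$ vertices. Remove these subpaths from $v_2\cdots v_{m-2}$, for all $w\in C$. What remains has at most $75n$ components and at least $m-3-(75n)^2\ge75n^2$ vertices. So it contains an $n$-vertex path $Q$, and all vertices of $Q$ have degree two in $H$.

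By (P4), an edge $e$ of $Q$ lies in no cycle of $H$. Then the component of $H-e$ containing $v_0$ has cut-rank $1$ in $H$, contrary to \eqref{eq:linked}.
\end{proof}

Half-graphs and half split graphs reduce to paths. This is known (see \cite{KMOW}), and we include a short proof.

\begin{PROP}\label{prop:half}
Both $H_m$ and $H'_m$ have an $m$-vertex path as a pivot-minor.
\end{PROP}
\begin{proof}
Let $\varepsilon=0$ for $H_m$ and $\varepsilon=1$ for $H'_m$. The equation $f=Az$ reads
\[f(a_i)=\sum_{j\le i}z(b_j),\qquad f(b_j)=\sum_{i\ge j}z(a_i)+\varepsilon\sum_{k\ne j}z(b_k).\]
Taking terms with indices outside $\{1,\dots,m\}$ to be zero, we solve it as
\begin{align*}
z(b_j)&=f(a_{j-1})+f(a_j),\\
z(a_j)&=f(b_j)+f(b_{j+1})+\varepsilon\bigl(f(a_{j-1})+f(a_{j+1})\bigr).
\end{align*}
So $A$ is nonsingular, and by (P1) these formulas describe the graph obtained by pivoting on the whole vertex set. That graph is the path $b_1a_1b_2a_2\cdots b_ma_m$ if $\varepsilon=0$. It has the induced path $a_1a_2\cdots a_m$ if $\varepsilon=1$.
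\end{proof}

\section{Making use of a big flower}\label{sec:flower}

When all chains are short, Ramsey's theorem will yield the following configuration. A \emph{flower} consists of two vertices $u,v$, adjacent or not, and $m\geq 2$ disjoint \emph{petals}. The petals are either all of the form $\{a_i,b_i\}$, and then the flower is \emph{short}, or all of the form $\{a_i,c_i,b_i\}$, and then it is \emph{long}. For some $\mu_a,\mu_b,\mu\in\F$ we require the following.
\begin{itemize}
\item For $i\ne j$, we have $A(a_i,a_j)=\mu_a$, $A(b_i,b_j)=\mu_b$, and $A(a_i,b_j)=\mu$.
\item In a short flower, $A(a_i,b_i)=\mu+1$. In a long flower, $A(a_i,b_i)=\mu$ and the neighbors of $c_i$ are exactly $a_i$ and $b_i$.
\item For $w\in\{u,v\}$, the \emph{trace} $(A(w,a_i),A(w,b_i))$ does not depend on $i$. The traces of $u$ and $v$ are linearly independent.
\end{itemize}

\begin{PROP}\label{prop:flower}
Let $n\geq3$. A flower with at least $4n+5$ petals has $\Theta_{3,n}$, $\Theta_{4,n}$, $\Theta^+_{4,n}$, or $L(K_{2,n})$ as a pivot-minor.
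\end{PROP}
\begin{proof}
To \emph{spend} a petal means to keep only its $a$-vertex, which we call $a_0$, for use in a pivot. The roles of $a$ and $b$ are symmetric, as are those of $u$ and $v$.

We first show that, at the cost of one petal, we can make $\mu=0$ without changing $\mu_a$, $\mu_b$, or whether the flower is short. Suppose that $\mu=1$. One of the traces is not $(1,1)$, so we may assume that $u$ has trace $(1,0)$. Spend a petal and delete $v$. The vertex $a_0$ is adjacent to $u$ and has trace $(\mu_a,1)$ on the other petals. Pivoting $ua_0$ toggles every pair $a_ib_j$, including those with $i=j$, and no other pair of petal vertices. It also exchanges the traces of $u$ and $a_0$. So we obtain the required flower, with $a_0$ in place of $v$.

Thus we may assume that $\mu=0$ and that there are at least $4n+4$ petals.

Suppose that $\mu_a=\mu_b=0$. If one trace is $(1,1)$, then we may assume that $u$ has trace $(1,0)$ and $v$ has trace $(1,1)$. Spend a petal. The only neighbors of $a_0$ are $u$ and $v$. Pivoting $ua_0$ changes no pair of vertices in the other petals, and gives $a_0$ the trace $(1,0)$ and $v$ the trace $(0,1)$. Hence we may assume that the traces of $u$ and $v$ are $(1,0)$ and $(0,1)$. A long flower now contains $\Theta_{4,n}$ or $\Theta^+_{4,n}$. A short flower contains $\Theta_{3,n}$, once the edge $uv$, if present, has been removed by shortening one of the paths $ua_ib_iv$.

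So we may assume that $\mu_a=1$. Let $p_i=c_i$ if the flower is long, and $p_i=b_i$ if it is short. Set half of the petals aside to be spent. For each other petal $i$ in turn, spend one petal, pivot $a_ia_0$, and delete $a_0$. At each step $p_i$ is the only other vertex adjacent to exactly one of $a_i$ and $a_0$. The effect of the step is therefore
\begin{equation}\label{eq:move}
\text{remove the edge $a_ip_i$, and toggle $p_iq$ for every other neighbor $q$ of $a_i$.}
\end{equation}

If the flower is long, we delete $a_i$ after each step. By \eqref{eq:move}, $c_i$ then takes the place of $a_i$. We end with a short flower that has the same parameters and traces, and at least $2n+2$ petals. So in either case we may assume that we have a short flower with $\mu=0$, $\mu_a=1$, and at least $2n+2$ petals.

If $\mu_b=1$, this flower contains $L(K_{2,n})$. If $\mu_b=0$, we perform the steps \eqref{eq:move} on it, this time keeping the vertices $a_i$. Afterwards the pairs $a_ib_i$ are the only nonadjacent pairs of petal vertices, and each trace $(s,t)$ has become $(s,s+t)$. This is a short flower with $\mu_a=\mu_b=\mu=1$ and at least $n+1$ petals. Making $\mu=0$ as at the start of the proof gives $L(K_{2,n})$.
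\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to find a flower when the results of Sections~\ref{sec:chain} and~\ref{sec:path} do not apply. The halving argument below follows \cite[Proposition~3.1]{CKOS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g=6000n^2$ and $m=2g$. The \emph{pattern} of a pair of sequences of vertices records their lengths and all equalities and adjacencies among their entries. Sequences with at most $75g+2$ entries have a bounded number of patterns. By Ramsey's theorem there is $R$ such that any list of $R$ such sequences has a sublist $W_1,\dots,W_m$ in which all pairs $(W_i,W_j)$ with $i<j$ have the same pattern. Let $D=2^{R+2}$ and $N=D^g$.

Suppose that $G$ is prime, has at least $N$ vertices, and has none of the listed pivot-minors. By Proposition~\ref{prop:path}, it has no $g$-vertex path as a pivot-minor. By Corollary~\ref{cor:long} and Proposition~\ref{prop:half}, every chain of $G$ has length less than $75g$, and $G$ has no induced $H_g$ or $H'_g$. Since $G$ is connected and has no induced $g$-vertex path, some vertex $y$ has degree at least $D$.

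Fix a vertex $y'\ne y$. There is a set $B_1$ of at least $2^{R+1}-1$ neighbors of $y$, not containing $y'$, such that $y'$ is adjacent to all or none of $B_1$. For $i=1,\dots,R$, suppose that $B_i\subseteq B_1$ has at least $2^{R+2-i}-1$ elements. Take two vertices of $B_i$. They do not form one side of a split, so a third vertex $x_i'$ is adjacent to exactly one of them. Necessarily $x_i'\notin\{y,y'\}$. Divide $B_i\setminus\{x_i'\}$ into the neighbors and the non-neighbors of $x_i'$. Let $B_{i+1}$ be a largest part, and choose $x_i$ in the other part. The vertices $x_i$ are distinct, and
\begin{equation}\label{eq:distinguish}
A(x_i',x_i)\ne A(x_i',x_j)\qquad\text{for }i<j.
\end{equation}

Let $W_i$ be the sequence consisting of $x_i$, an $x_iy$-chain from $x_i'$ to $y'$, and $y$. After passing to a sublist and renumbering, all pairs $(W_i,W_j)$ with $1\le i<j\le m$ have the same pattern. In particular, the sequences have a common length and the same internal adjacencies. Write $W_i(p)$ for the entry in position $p$.

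If $W_i(p)=W_j(q)$ for some $i<j$, then this holds for all $i<j$. Then $W_2(q)=W_1(p)=W_3(q)=W_2(p)$, so $p=q$ and $W_i(p)$ does not depend on $i$. Call such a position \emph{fixed}, and call the others \emph{moving}. The positions of $y$ and $y'$ are fixed, and that of $x_i$ is moving. The position of $x_i'$ is also moving, since otherwise $A(x_1',x_1)=A(x_2',x_2)=A(x_1',x_2)$, contrary to \eqref{eq:distinguish}.

For a moving position $p$ and any position $q$, let $M(p,q)$ be the common value of $A(W_i(p),W_j(q))$ for $i<j$.

We claim that $M$ is symmetric on the moving positions. Suppose that $M(p,q)=0$ and $M(q,p)=1$. Put $a_i=W_{2i}(p)$ and $b_i=W_{2i-1}(q)$ for $1\le i\le g$. Then $a_i$ is adjacent to $b_j$ exactly when $i\ge j$. Each of $\{a_1,\dots,a_g\}$ and $\{b_1,\dots,b_g\}$ is a clique or an independent set. If one of them is independent, we have an induced $H_g$ or $H'_g$. If both are cliques, then $a_1,\dots,a_n,b_2,\dots,b_{n+1}$ induce $\overline{H_n}$. This proves the claim.

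Define the \emph{label} of a moving position $p$ to be the row $(M(p,q))_q$, where $q$ runs over all positions. Let $\Gamma$ be the graph on the moving positions in which distinct $p,q$ are adjacent when $A(W_1(p),W_1(q))\ne M(p,q)$. By \eqref{eq:distinguish}, the positions of $x_1$ and $x_1'$ are adjacent in $\Gamma$. Let $K$ be the vertex set of their component.

If $p\in K$ and $q\notin K$, then $A(W_1(p),W_1(q))=M(p,q)$, whether $q$ is fixed or moving. Apply the last assertion of Proposition~\ref{prop:chain} to the subgraph induced by $W_1$, with $Z=\{W_1(p):p\in K\}$. It shows that the labels in $K$ span a space of dimension at least two. So $\Gamma$ has a path whose ends have distinct nonzero labels. Let $p_0\cdots p_k$ be a shortest such path. It is induced, and its interior vertices have label zero.

The labels of $p_0$ and $p_k$ are linearly independent, so there are positions $q,q'$ such that $M[\{p_0,p_k\},\{q,q'\}]$ is nonsingular. Put $u=W_m(q)$ and $v=W_m(q')$. Consider the subgraph induced by $u$, $v$, and the vertices $W_i(p_s)$ for $1\le i<m$ and $0\le s\le k$. For $0<s<k$, the neighbors of $W_i(p_s)$ in this subgraph are exactly $W_i(p_{s-1})$ and $W_i(p_{s+1})$. The vertices $a_i=W_i(p_0)$ and $b_i=W_i(p_k)$ satisfy the first and third conditions for a flower, with $\mu=M(p_0,p_k)$. Moreover $A(a_i,b_i)=\mu+[k=1]$.

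Repeated shortening therefore gives a flower with $m-1\ge4n+5$ petals, which is short if $k$ is odd and long if $k$ is even. Proposition~\ref{prop:flower} now gives a contradiction.
\end{proof}

The theorem of Kwon and Oum follows quickly. Locally complementing at a vertex of $C_{n+1}$ and deleting it gives $C_n$. Doing this at $u$ and $v$ turns $\Theta_{3,n}$ into $L(K_{2,n})$. Doing it at every $c_i$ turns $\Theta_{4,n}$ into $\Theta_{3,n}$, and turns $\Theta^+_{4,n}$ into a graph that shortens to $\Theta_{3,n-1}$. Finally, local complementation preserves cut-rank, and at $a_n$ it turns the prime graph $\overline{H_n}$ into a prime graph containing $H'_{n-1}$. Propositions~\ref{prop:half} and~\ref{prop:path} then give a long cycle.

\section{No family can be dropped}\label{sec:needed}

\begin{PROP}\label{prop:prime}
For $n\ge5$, all graphs listed in Theorem~\ref{thm:main} are prime.
\end{PROP}
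\begin{proof}
The edges across a split of a connected graph form a complete bipartite graph. If there is no $4$-cycle, they form a star, and its center is a cut vertex. This settles the cycles and the three $\Theta$-families.

Each of $L(K_{2,n})$ and $\overline{H_n}$ is the union of two cliques and has a connected complement. If both sides of a split meet both cliques, then every vertex has a neighbor across the split. The two sides are then complete to each other, which is impossible. So some side $X$ lies within one clique. The vertices of $X$ have distinct neighborhoods in the other clique. If $X$ is a whole clique, its cut matrix has at least three distinct rows. Otherwise it has at least two distinct nonzero rows. In both cases $\rho(X)\ge2$.
\end{proof}

We need two reduction rules. Let $H=(G\wedge S)[U]$, and let $ww'$ be an edge of $G$ with $w\notin U$. By (P2):
\begin{enumerate}[(R1)]
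\item $H$ is a pivot-minor of $G-w$ if $w\notin S$, and of $(G\wedge ww')-w$ if $w\in S$.
\end{enumerate}
Call a vertex \emph{redundant} if it has degree at most one or has the same set of neighbors as another vertex.
\begin{enumerate}[(R2)]
\item Let $H$ be a prime pivot-minor of $G$ with at least five vertices, and let $w$ be redundant in $G$. Then $H$ is isomorphic to a pivot-minor of $G-w$.
\end{enumerate}
This is clear if $w$ is isolated. Suppose that $w$ has a unique neighbor $w'$. Then $H$ does not contain both $w$ and $w'$, by (P3). Pivoting $ww'$ only exchanges their names, so we may assume that $w\notin V(H)$. Now apply (R1), noting that $(G\wedge ww')-w$ is isomorphic to $G-\{w,w'\}$ together with an isolated vertex. Finally, suppose that $w$ and $w'$ have the same neighbors, one of which is $w''$. Then $w$ has degree one in $G\wedge w'w''$, and the previous case applies.

\begin{PROP}\label{prop:theta}
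Let $H$ be a prime pivot-minor of $\Theta_{4,n}$ or $\Theta^+_{4,n}$ with at least five vertices. Then all but at most three vertices of $H$ can be partitioned into triples of cut-rank at most two in $H$. In the case of $\Theta^+_{4,n}$, the graph $H$ is not bipartite.
\end{PROP}
\begin{proof}
Let $G_m$ be obtained from $\Theta_{4,m}$, or from $\Theta^+_{4,m}$ respectively, by adding a vertex $x$ adjacent to $u$ and $v$. Choose the least $m$ such that $H$ is isomorphic to a pivot-minor of $G_m$, and write $H=(G_m\wedge S)[U]$. Clearly $m\geq 1$.

Suppose that $U$ misses a vertex of some petal $\{a_i,c_i,b_i\}$. By symmetry we may assume that it is $a_m$ or $c_m$. By (R1), $H$ is a pivot-minor of a graph obtained by deleting that vertex from $G_m$ or from $G_m\wedge a_mc_m$. In $G_m\wedge a_mc_m$, the sequence $uc_ma_mb_mv$ is a path, $ub_m$ is an edge, and there are no other edges at this petal. In each of the four cases, the two remaining vertices of the petal can be deleted one after the other as redundant vertices, leaving $G_{m-1}$. By (R2), this contradicts the choice of $m$. So $U$ contains every petal, and the first assertion follows from (P3).

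Now let $uv$ be an edge. A petal has cut-rank at most one in each of $G_m-u$, $G_m-v$, and $(G_m\wedge xu)-x$. So $H$ is not a pivot-minor of any of these graphs. By (R1), $\{u,v\}\setminus U\subseteq S$, and $x\in U$ if $x\in S$. Hence $S\triangle\{u,v\}\subseteq U$. By (P2), $H$ is pivot-equivalent to $(G_m\wedge uv)[U]$, which contains the triangle $a_1c_1b_1$.
\end{proof}

\begin{PROP}
Let $\mathcal F$ and $\mathcal F'$ be two different families among the seven. No sufficiently large member of $\mathcal F'$ is isomorphic to a pivot-minor of a member of $\mathcal F$.
\end{PROP}
\begin{proof}
We use two invariants. Let $\nu(G)$ be the largest nullity of a principal submatrix of $A_G$. By (P2), taking a pivot-minor does not increase $\nu$. Call a partition of $V(G)$ \emph{$r$-narrow} if its parts have at most $r$ vertices and every union of parts has cut-rank at most two. By (P3), an $r$-narrow partition restricts to one of any pivot-minor. The petals, together with $\{u,v\}$ where present, form $2$-narrow partitions of $\Theta_{3,n}$ and $L(K_{2,n})$, and $3$-narrow partitions of $\Theta_{4,n}$ and $\Theta^+_{4,n}$.

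On the other hand, long cycles and large graphs $\overline{H_n}$ have no $3$-narrow partition, and large graphs $\Theta_{4,n}$ and $\Theta^+_{4,n}$ have no $2$-narrow partition. To see this, it suffices to find a nonsingular $3\times3$ submatrix whose rows and columns are indexed by vertices in six different parts. In $\overline{H_n}$, greedily choose rows $a_{i_s}$ and columns $b_{j_s}$ with $i_1<j_1<i_2<j_2<i_3<j_3$. In the other graphs, there is a large induced matching whose edges each join two different parts, and we greedily choose three of its edges.

\emph{The family $\mathcal F$ consists of the graphs $\overline{H_n}$.}
It was observed in \cite{KMOW} that these graphs have no long path as a pivot-minor. We show that $\nu(\overline{H_n})\le2$. Otherwise there is a nonzero $z$ such that $Az$ vanishes on the support of $z$ and $\sum_i z(a_i)=\sum_j z(b_j)=0$. Then
\[(Az)(a_i)=z(a_i)+\sum_{j>i}z(b_j),\qquad (Az)(b_j)=z(b_j)+\sum_{i\ge j}z(a_i).\]
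So $Az$ is nonzero at the last vertex of the support of $z$ in the order $b_1,a_1,b_2,a_2,\dots$, a contradiction.

Large members of the other families have $\nu\ge3$. For $L(K_{2,n})$, the indicator vectors of the sets $\{a_i,b_i,a_j,b_j\}$ lie in the kernel of $A$. The remaining graphs have independent sets of size three.

\emph{The family $\mathcal F$ consists of the even cycles or of the odd cycles.}
Let $ww'$ be an edge of $C_k$, where $k\ge5$. Then $C_k-w$ is a path, and $(C_k\wedge ww')-w$ is $C_{k-2}$ with a vertex of degree one attached. By (R1), (R2), and induction, every prime pivot-minor of $C_k$ with at least five vertices is pivot-equivalent to a cycle whose length has the parity of $k$. If it is large, then it has $\nu\ge3$ and has no $3$-narrow partition. This excludes all other families.

\emph{The family $\mathcal F$ consists of the graphs $\Theta_{4,n}$ or of the graphs $\Theta^+_{4,n}$.}
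Narrow partitions exclude the cycles and $\overline{H_n}$. Bipartiteness separates $\Theta_{4,n}$ from $\Theta_{4,n}^+$ in both directions, by (P3) and Proposition~\ref{prop:theta}.

To exclude $\Theta_{3,n}$ and $L(K_{2,n})$, it suffices by Proposition~\ref{prop:theta} to show that in these graphs, for $n\ge4$, every triple $X$ of petal vertices has cut-rank three. Suppose that the rows of a nonempty set $Y\subseteq X$ sum to zero outside $X$. Consider the columns $u,v$ in the first graph, or the columns of a petal disjoint from $X$ in the second. They show that $Y$ has an even number of $a$-vertices and an even number of $b$-vertices. So, by symmetry, $Y=\{a_i,a_j\}$. But one of $b_i,b_j$ lies outside $X$ and has exactly one neighbor in $Y$, a contradiction.

\emph{The family $\mathcal F$ consists of the graphs $\Theta_{3,n}$ or of the graphs $L(K_{2,n})$.}
The $2$-narrow partitions exclude the five other families, and $\Theta_{3,n}$ is bipartite while $L(K_{2,n})$ is not. It remains to show that a pivot-minor $H$ of $L(K_{2,m})$ is not isomorphic to $\Theta_{3,n}$ for $n\ge5$.

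Suppose that it is. Then $H$ contains two whole petals $\{a_i,b_i\}$ and $\{a_j,b_j\}$ of $L(K_{2,m})$. For otherwise some three neighbors of a degree-$n$ vertex of $H$ are singleton parts of the inherited partition, and their union has cut-rank three. Let $X$ be the union of the two petals. Let $\mathcal W$ be the space of pairs $(z,A_Hz)$ with both vectors supported in $X$. Since $H$ is prime, $\dim\mathcal W=4-\rho_H(X)\le2$.

In $L(K_{2,m})$, the adjacency matrix maps the indicator vectors of both $\{a_i,a_j\}$ and $\{b_i,b_j\}$ to the indicator vector of $X$. By (P1), these give two distinct nonzero members of $\mathcal W$. In each of them the supports of $z$ and $A_Hz$ meet, because exchanging coordinates preserves this property. So $\dim \mathcal W=2$, and at most one nonzero member of $\mathcal W$ has disjoint supports.

But $H$ is bipartite, so $\mathcal W$ is spanned by pairs in which $z$ is supported on one side of the bipartition. All such pairs have disjoint supports. This contradiction completes the proof.
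\end{proof}

\begin{thebibliography}{99}

\bibitem{AHKO} J.~Ahn, K.~Hendrey, O.~Kwon, and S.~Oum, \emph{Unavoidable pivot-minors in graphs of large rank-depth}, arXiv preprint, 2025.

\bibitem{BH} R.~Brijder and H.~J. Hoogeboom, \emph{Nullity invariance for pivot and the interlace polynomial}, Linear Algebra Appl. \textbf{435} (2011), 277--288.

\bibitem{CKO} I.~Choi, O.~Kwon, and S.~Oum, \emph{Coloring graphs without fan vertex-minors and graphs without cycle pivot-minors}, J. Combin. Theory Ser. B \textbf{123} (2017), 126--147.

\bibitem{CKOS} M.~Chudnovsky, R.~Kim, S.~Oum, and P.~Seymour, \emph{Unavoidable induced subgraphs in large graphs with no homogeneous sets}, J. Combin. Theory Ser. B \textbf{118} (2016), 1--12; arXiv:1504.05322.

\bibitem{Cun} W.~H. Cunningham, \emph{Decomposition of directed graphs}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 214--228.

\bibitem{DOOV} G.~Ding, B.~Oporowski, J.~Oxley, and D.~Vertigan, \emph{Unavoidable minors of large $3$-connected binary matroids}, J. Combin. Theory Ser. B \textbf{66} (1996), 334--360.

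\bibitem{Geelen} J.~F. Geelen, \emph{Matchings, matroids and unimodular matrices}, Ph.D. thesis, University of Waterloo, 1995.

\bibitem{KimOum} J.~Kim and S.~Oum, \emph{The Erd\H{o}s--Hajnal property for graphs with no fixed cycle as a pivot-minor}, Electron. J. Combin. \textbf{28} (2021), Paper 2.9.

\bibitem{KMOW} O.~Kwon, R.~McCarty, S.~Oum, and P.~Wollan, \emph{Obstructions for bounded shrub-depth and rank-depth}, J. Combin. Theory Ser. B \textbf{149} (2021), 76--91.

\bibitem{KO} O.~Kwon and S.~Oum, \emph{Unavoidable vertex-minors in large prime graphs}, European J. Combin. \textbf{41} (2014), 100--127; arXiv:1306.3066.

\bibitem{OOT} B.~Oporowski, J.~Oxley, and R.~Thomas, \emph{Typical subgraphs of $3$- and $4$-connected graphs}, J. Combin. Theory Ser. B \textbf{57} (1993), 239--257.

\bibitem{Oum} S.~Oum, \emph{Rank-width and vertex-minors}, J. Combin. Theory Ser. B \textbf{95} (2005), 79--100.

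\bibitem{Tucker} A.~W. Tucker, \emph{A combinatorial equivalence of matrices}, Proc. Sympos. Appl. Math., vol.~10, Amer. Math. Soc., 1960, pp.~129--140.

\end{thebibliography}
\end{document}
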